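\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SL}{SL}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}

\title[Covers of small diameter]{Closed hyperbolic surfaces of diameter at most $\log(g)+\log\log(g)+O(1)$}
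\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every genus $g$ there is a closed hyperbolic surface of diameter at most $\log(g)+\log\log(g)+\log(4)+o(1)$. The same bound is achieved, in every degree, by a cover of any given closed orientable hyperbolic surface.
\end{abstract}

\maketitle

\section{Introduction}

How small can the diameter of a closed hyperbolic surface of large genus be? Write $\calM_g$ for the moduli space of closed orientable hyperbolic surfaces of genus $g$ and set
\[
D_g=\min_{X\in\calM_g}\{\diam(X)\}.
\]
Comparing the area of a surface to that of a disk gives $D_g\geq\log(g)$. Bavard \cite{Bavard} improved this by an additive constant, to $D_g\geq \log(g)+\log(8\sqrt3/\pi)+o(1)$.

The known upper bounds are probabilistic. Budzinski, Curien and Petri \cite{BCP} glued pairs of pants along a random cubic graph to show that $D_g\sim\log(g)$, and Mathien \cite{Mathien} extended their analysis to a wider class of models. Mathien and Petri \cite{MP} then obtained the best estimate to date,
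\[
D_g\leq\log(g)+25\log\log(g)+O(1).
\]
By comparison, for random regular graphs the first and the second order term of the diameter have the same coefficient, by the work of Bollob\'as and Fernandez de la Vega \cite{BF}. We reach this coefficient for surfaces, with an explicit third order term.

\begin{thm}\label{thm:main}
As $g\to\infty$,
\[
\min_{X\in\calM_g}\{\diam(X)\}\leq\log(g)+\log\log(g)+\log(4)+o(1).
\]
\end{thm}

This is the case of a surface $S$ of genus $2$, with $n=g-1$, of the following result.

\begin{thm}\label{thm:covers}
Let $S$ be a closed orientable hyperbolic surface. For every $n\geq 1$ there is a connected cover $X_n\to S$ of degree $n$ such that, writing $g$ for the genus of $X_n$,
\[
\diam(X_n)\leq\log(g)+\log\log(g)+\log(4)+o(1)\qquad\text{as }n\to\infty.
\]
\end{thm}

Cai and Luo \cite{CL} had shown that every such $S$ has some sequence of covers of diameter $(1+o(1))\log(g)$.

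The constant $\log(4)$ has a simple meaning in terms of the \textbf{thickness} introduced in \cite{MP}. For $x\in X$, let $\theta(x)$ be the area of the smallest disk in $\HH^2$ that is centered at a lift of $x$ and projects onto $X$, divided by the area of $X$. The thickness $\Theta(X)$ is the mean value of $\theta$. The bound $\min_{\calM_g}\Theta=O(\log(g)^{25})$ of \cite{MP} now becomes:

\begin{cor}
As $g\to\infty$,
\[
\min_{X\in\calM_g}\{\Theta(X)\}\leq\min_{X\in\calM_g}\max_{x\in X}\{\theta(x)\}\leq(1+o(1))\log(g).
\]
\end{cor}

\begin{proof}
A disk of radius $R$ has area at most $\pi e^R$, so $\theta(x)\leq e^{\diam(X)}/(4g-4)$.
\end{proof}

We do not decide whether $D_g-\log(g)$ is bounded. The following heuristic, which we do not claim to prove, suggests that Theorem \ref{thm:covers} is as far as random covers go. If two points of a cover of degree $n$ are joined on average by $\kappa\log(n)$ geodesics of length at most $R$, then Poisson statistics predict about $n^{2-\kappa}$ pairs of sheets at distance more than $R$, and a chance of about $\exp(-n^{2-\kappa})$ that there are none. So a typical cover needs $\kappa\geq2$, and for $\kappa<1$ none of the $\exp(O(n\log(n)))$ covers is expected to work. We achieve every $\kappa>1$.

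Our construction does not use pants decompositions. We map $\pi_1(S)$ to a free group, injectively on a large ball, and let the free group act on $n$ points. Covers of this form were used by Louder, Magee and Hide \cite{LM} to produce large spectral gaps. Their advantage here is that all geodesics of length at most $R$ remain available, so that no area growth is lost. The action is built in three steps. We first find a small graph in which the relevant words equidistribute, using an exploration argument in the spirit of \cite{BF,BCP}. We then take a random cyclic cover of this graph. Its symmetry leaves little more than $n$ pairs of points to check instead of $n^2$, a saving familiar from random Cayley graphs \cite{CM}. Finally, we insert a few points to reach the exact degree.

Section \ref{sec:words} translates the problem into one about words. Sections \ref{sec:base} and \ref{sec:cyclic} treat the small graph and its cyclic cover. The last step and the proof of Theorem \ref{thm:covers} are in Section \ref{sec:proof}.

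\section{Lattice points and words}\label{sec:words}

Let $F$ be the free group on $a$ and $b$. We identify its elements with reduced words in the \textbf{letters} $a^{\pm1},b^{\pm1}$. Groups act on finite sets on the right. An action of $F$ is identified with its Schreier graph, which has an edge from $x$ to $x\cdot a$ and an edge from $x$ to $x\cdot b$ for every point $x$. So a word and a starting vertex determine a non-backtracking path.

\begin{defn}
Fix $\varepsilon\in(0,1)$. An \textbf{admissible system} consists, for every large $n$, of a set $\calA\subset F$ and a non-empty collection $\calW$ of subsets of $\calA\calA^{-1}$ such that, as $n\to\infty$,
\begin{enumerate}
\item $\#\calA\leq n^{1/2+o(1)}$ and the longest word in $\calA$ has length $n^{o(1)}$,
\item $\#\calW=O(1)$ and $\#W\geq(1+\varepsilon)n\log(n)$ for every $W\in\calW$.
\end{enumerate}
\end{defn}

Most of this paper is devoted to the following statement.

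\begin{prop}\label{prop:words}
Given an admissible system, for all large $n$ there is an action of $F$ on a set $\Omega$ of $n$ points such that $x\cdot W=\Omega$ for all $x\in\Omega$ and all $W\in\calW$.
\end{prop}

We first explain how a closed orientable surface $S=\Gamma\backslash\HH^2$ gives an admissible system. We need two known results. The first is the lattice point theorem \cite{Huber,Patterson}: for $\xi,\eta\in\HH^2$, the set $\Gamma_R(\xi,\eta)=\{\gamma\in\Gamma;\ \dist(\xi,\gamma\eta)\leq R\}$ satisfies
\begin{equation}\label{eq:huber}
\#\Gamma_R(\xi,\eta)\sim\frac{\pi e^R}{\area(S)}\qquad\text{as }R\to\infty.
\end{equation}
The second is an effective form of Baumslag's theorem \cite{Baumslag} that $\Gamma$ is fully residually free, due to Louder and Magee \cite[Proposition 1.7]{LM}. Given a finite generating set of $\Gamma$, there are $c_1,c_2>0$ such that for every $r\geq1$ there is an epimorphism from $\Gamma$ to a free group that is injective on the word ball of radius $r$ and maps this ball to words of length at most $c_1r^{c_2}$ in some basis. The rank of this free group is at most that of $\Gamma$. So after composing with an embedding and increasing $c_1$, we get a homomorphism $\Gamma\to F$ with the same two properties.

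\begin{lem}\label{lem:lattice}
Fix a non-empty finite set $Z\subset\HH^2$ and $\varepsilon\in(0,1)$, and define $R=R(n)$ by
\[
\pi e^R=(1+2\varepsilon)\area(S)\,n\log(n).
\]
There are homomorphisms $\varphi=\varphi_n:\Gamma\to F$ such that $\calW=\{\varphi(\Gamma_R(\xi,\eta));\ \xi,\eta\in Z\}$ is part of an admissible system.
\end{lem}

\begin{proof}
Fix $\mathbf o\in\HH^2$ and $c>0$ such that $\Gamma\mathbf o$ is $c$-dense and $Z$ lies within distance $c$ of $\mathbf o$. Put $U=\Gamma_{R/2+2c}(\mathbf o,\mathbf o)$. Given $\gamma\in\Gamma_R(\xi,\eta)$, choose $\gamma_1\mathbf o$ within distance $c$ of the midpoint between $\mathbf o$ and $\gamma\mathbf o$. Then $\gamma_1$ and $\gamma^{-1}\gamma_1$ lie in $U$, so $\gamma\in UU^{-1}$. Since $\Gamma$ is cocompact, the elements of $UU^{-1}$ have word length $O(\log(n))$. Hence there is a homomorphism $\varphi$ that is injective on $UU^{-1}$ and maps it to words of length $\log(n)^{O(1)}$. Take $\calA=\varphi(U)$. The required cardinalities follow from \eqref{eq:huber}.
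\end{proof}

We now fix an admissible system and set up the notation for the proof of Proposition \ref{prop:words}. From here on, $n$ is always assumed to be large enough.

We may replace $\calA$ by the set of all prefixes of its elements. Then every $w\in\calA\calA^{-1}$ can be written without cancellation as $w=uv^{-1}$ with $u,v\in\calA$. We fix one such \textbf{splitting} $(u,v)$ for each $w$. Let $L=n^{o(1)}$ bound the lengths of the words in $\calA$, and put
\[
A=\#\calA,\qquad q=\lfloor n^{\varepsilon/10^5}\rfloor,\qquad\beta=q^{-10}.
\]
Note that $L=q^{o(1)}$ and $n\leq A^2\leq nq^{o(1)}$.

A word is \textbf{heavy} if it is a prefix of at least $\beta A$ elements of $\calA$, and \textbf{light} otherwise. The set $H$ of heavy words contains the empty word, is closed under taking prefixes, and has $\#H\leq(L+1)q^{10}$. At most $2A\,\#H=o(n)$ splittings involve a heavy word. So after shrinking each $W\in\calW$ we may assume that its elements split into two light words and that
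\begin{equation}\label{eq:size}
\#W=\lceil(1+\varepsilon/2)\,n\log(n)\rceil\leq\tfrac32\,n\log(n).
\end{equation}

Let $w\in W$ have splitting $(u,v)$. Its \textbf{head} $h$ and \textbf{tail} $h'$ are the longest heavy prefixes of $u$ and $v$ respectively. Its \textbf{core} is the subword $w^\circ$ with $w=h\,w^\circ\,h'^{-1}$. We also use this name for the corresponding part of a path labeled $w$. If $w$ has head $h$, then $u$ begins with one of at most four light words. Hence
\begin{equation}\label{eq:head}
\text{at most }4\beta A^2\leq n/2\text{ elements of }W\text{ have a given head,}
\end{equation}
and the same holds for tails.

For $h\in H$, let $H_h$ be the set of heavy words that have $h$ as a prefix. Let $\calC$ be the collection of all the sets $H_h$ and $H\setminus H_h$. A \textbf{class} is a set of the form
\[
W(C,C')=\{w\in W;\ \text{the head of $w$ is in $C$ and its tail is in $C'$}\},
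\]
with $W\in\calW$ and $C,C'\in\calC$. There are at most $q^{21}$ classes, and $W=W(H,H)$ is one of them.

\section{The base graph}\label{sec:base}

Let $B$ be the set of all subwords of products of four elements of $H\cup H^{-1}\cup\{a^{\pm1},b^{\pm1}\}$. Then $B=B^{-1}$ and $\#B\leq q^{41}$. An action is \textbf{$B$-free} if no non-empty word in $B$ has a fixed point. Equivalently, no path labeled by a word in $B$ visits a vertex twice.

\begin{lem}\label{lem:exists}
There is an integer $m\in[q^{200},2q^{200}]$ such that $F$ has a $B$-free action on $m$ points.
\end{lem}

\begin{proof}
Embed $F$ in $\SL_2(\ZZ)$ by $a\mapsto\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b\mapsto\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. A non-empty word in $B$ has entries of size at most $3^{4L}$, so it is trivial modulo $O(L)$ primes. Hence there is a prime $p\leq q^{42}$ modulo which none of these words is trivial. Let $F$ act by right multiplication on a suitable number of copies of $\SL_2(\ZZ/p\ZZ)$, a group of order at most $q^{126}$.
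\end{proof}

We fix such an $m$ and note that $m\leq2n^{\varepsilon/500}$.

Given a vertex $i$ of a $B$-free action, the paths from $i$ labeled by heavy words form a tree $T_i$, whose vertices $i\cdot h$, $h\in H$, are distinct. Moreover, $P_{ij}=T_i\cup T_j$ is always a forest. Indeed, if two vertices lie in both trees, then the paths between them in $T_i$ and in $T_j$ have labels in $H^{-1}H$. These labels agree by $B$-freeness, so $T_i\cap T_j$ is empty or connected.

A \textbf{bridge} of $P_{ij}$ is a non-backtracking path of positive length with endpoints in $P_{ij}$, whose edges are not in $P_{ij}$, and whose interior vertices are distinct and not in $P_{ij}$. It uses no edge twice.

\begin{defn}
Let $E$ be a set of edges and $w\in W\in\calW$. We call $w$ \textbf{$(i,j,E)$-good} if the path from $i$ labeled $w$ ends at $j$, its core uses no edge of $E$, and it consists of a path in $P_{ij}$, followed by a bridge, followed by a path in $P_{ij}$.
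\end{defn}

The bridge of a good word is contained in its core. It also determines the word, because $P_{ij}$ is a forest. The aim of this section is the following equidistribution result.

\begin{prop}\label{prop:base}
There is a $B$-free action $G$ on $m$ points such that for all vertices $i,j$, all classes $V$ and all sets $E$ of at most $q^4$ edges, at least $(\#V-n)/m$ elements of $V$ are $(i,j,E)$-good.
\end{prop}

We will show that a uniformly random $B$-free action on $\{1,\ldots,m\}$ works. Write $\PP_B$ for its law, and $\PP$ for the uniform law on all actions on this set. An \textbf{exploration} is a deterministic procedure that repeatedly selects a vertex $i$ and a letter $\alpha$ for which $i\cdot\alpha$ is not yet known, and reveals the corresponding edge. We compare the two laws by the switching method (see for instance \cite{MWW}).

\begin{lem}\label{lem:switch}
If an event $\mathcal E$ is determined by an exploration that reveals at most $q^{110}$ edges, then $\PP_B(\mathcal E)\leq2\,\PP(\mathcal E)$.
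\end{lem}

\begin{proof}
Suppose that we are about to reveal $i\cdot\alpha$ and that $t$ edges with label $\alpha^{\pm1}$ are known. Under $\PP$, each possible answer has conditional probability $1/(m-t)$.

Consider a $B$-free action that contains the known edges and in which $i\cdot\alpha=j$. There are at least $m-t-4(\#B)^2$ unrevealed edges $i'\to j'=i'\cdot\alpha$ with
\begin{equation}\label{eq:far}
\{i',j'\}\cap\big(\{i,j\}\cdot BB\big)=\emptyset.
\end{equation}
Choose one, and replace $i\to j$ and $i'\to j'$ by $i\to j'$ and $i'\to j$. We claim that the new action is $B$-free. If not, some non-empty $w\in B$ labels a simple closed path in it, and this path must use a new edge. If it uses exactly one, write $w=w_1\alpha^{\pm1}w_2$ accordingly. Then $w_2w_1$ leads from one end of that edge to the other in the old action, contradicting \eqref{eq:far}. If it uses both, consider the part of the path between them. By \eqref{eq:far} it connects $i$ with $j$, or $i'$ with $j'$. Its label followed by the next letter of $w$ then has a fixed point in the old action, which is again a contradiction.

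Given $i$, $\alpha$ and $j$, the new action determines the old one and the chosen edge. So under $\PP_B$, the answer $j$ has conditional probability at most $1/(m-t-4(\#B)^2)\leq(1+q^{-117})/(m-t)$. Multiplying over at most $q^{110}$ steps proves the lemma.
\end{proof}

A class contains too many words to explore all of their paths, so we explore a sample. Fix $i$, $j$, $V$ and $E$ as in Proposition \ref{prop:base}, where an edge is named by its initial vertex and its label. Set
\[
\rho=\frac{\#V}{A^2}\leq1,\qquad s=q^{104},\qquad\lambda=\frac{s^2}{m}\in[q^8/2,q^8].
\]
A \textbf{sample} is a list $u_1,\ldots,u_s,v_1,\ldots,v_s$ of elements of $\calA$. A pair $(k,l)$ is \textbf{marked} if $(u_k,v_l)$ is the splitting of an element of $V$. We call the sample \textbf{typical} if
\begin{itemize}
\item[(T1)] at least $(\rho-1/q)s^2$ pairs are marked,
\item[(T2)] no light word is a prefix of more than $3\beta s$ entries of the list,
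\item[(T3)] for any entries $u,u'$ in different positions and any $t\in HH^{-1}$, the word $tu$ is at distance at least $2$, in the Cayley tree of $F$, from $H$ and from all prefixes of $u'$.
\end{itemize}
A uniformly random sample is typical with probability at least $1-1/q$. Indeed, Chebyshev's inequality shows that (T1) fails with probability at most $2q^2/s$. Applied to each of the at most $4\#H$ minimal light words, it shows that (T2) fails with probability at most $8\#H/(\beta s)$. Finally, (T3) fails with probability $O(s^2(\#H)^2(\#H+L)/A)=O(q^{240}/\sqrt n)$.

Let $Y$ be the number of marked pairs $(k,l)$ for which $u_kv_l^{-1}$ is $(i,j,E)$-good.

\begin{lem}\label{lem:sample}
For every typical sample, $\PP_B\big(Y<(\rho-5/q)\lambda\big)\leq e^{-q^5}$.
\end{lem}

\begin{proof}
We describe an exploration that reveals at most $2\#H+2sL\leq q^{105}$ edges, and analyze it under $\PP$. First reveal $P=P_{ij}$, and stop if no $B$-free action contains it. This never happens under $\PP_B$, so assume that we have not stopped.

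Attach trees to $P$ to obtain a forest $\widehat P$ whose components are copies of the Cayley tree. If $i$ and $j$ are in the same component, they differ by an element of $HH^{-1}$. Let $\pi$ be the label-preserving map from $\widehat P$ to the random graph that extends the identity on $P$. Write $u_k^-$ for $u_k$ without its last letter. Let $\calT\subset\widehat P$ be the union of $P$, the paths from $i$ labeled $u_k^-$ and the paths from $j$ labeled $v_l$. We call the endpoints of these $2s$ paths \textbf{tips}. By (T3), they are distinct leaves of $\calT$ outside of $P$. By (T2), a vertex outside of $P$ lies on at most $6\beta s$ of the paths. Likewise, at most $6\beta s$ of the paths use a given edge after the end of their longest heavy prefix.

In the \textbf{first phase}, we declare the vertices of $P$ alive and go through the other vertices of $\calT$ by increasing distance from $P$. If the parent of $x$ is alive, we reveal the image of the edge from the parent to $x$, unless it is already known. If $\pi(x)$ has not been seen before, then $x$ is alive. Otherwise $x$ and all its descendants are dead. So $\pi$ is injective on the alive part of $\calT$.

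Call a tip \textbf{fresh} if it is alive and only one edge at its image has been revealed so far. In the \textbf{second phase}, for $k=1,\ldots,s$ in turn, if the tip of $u_k^-$ is fresh, we reveal the edge at its image given by the last letter of $u_k$.

A \textbf{collision} is a step, in either phase, whose newly revealed edge ends at a vertex seen before. There are at most $2sL$ steps, and each is a collision with conditional probability at most $3sL/m$. Since $6s^2L^2/m=q^{8+o(1)}$, a binomial tail bound shows that there are at most $q^{17/2}$ collisions, except with probability at most $e^{-q^8}$.

Call a marked pair $(k,l)$ \textbf{useful} if both tips are alive, the two paths leave $P$ through different edges of $\widehat P$, and neither image uses an edge of $E$ after its longest heavy prefix. This is known after the first phase. Step $k$ of the second phase is a \textbf{success} if its edge ends at the image of a fresh tip of some $v_l$ with $(k,l)$ useful. In that case $u_kv_l^{-1}$ is good, unless the edge just revealed is in $E$. So the number $Y'$ of successes satisfies $Y\geq Y'-q^4$.

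Let $p_k$ be the conditional probability, given the past, that step $k$ is a success. If $(k,l)$ is marked, then $u_k$ and $v_l$ have different last letters. Hence every useful pair $(k,l)$ whose tips are both fresh just before step $k$ contributes at least $1/m$ to $p_k$.

Suppose that there are at most $q^{17/2}$ collisions. We count the marked pairs that do not contribute. An edge from an alive parent to a dead child is mapped to an edge revealed in a collision, and each collision accounts for at most two such children. So at most $12q^{17/2}\beta s$ tips are dead. At most $q^{17/2}$ other tips are hit by a collision, and at most $6q^4\beta s$ alive paths are excluded because of $E$. Finally, at most $3\beta s^2$ pairs leave $P$ through the same edge. Altogether we lose fewer than $s^2/q$ pairs, so (T1) gives
\[
\sum_kp_k\geq(\rho-2/q)\lambda.
\]

Conditioning step by step shows that $\exp\big(-Y'/q+(1-e^{-1/q})\sum_kp_k\big)$ has expectation at most $1$. So, except with probability at most $e^{-\lambda/q^2}$,
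\[
Y'\geq(1-1/q)\sum_kp_k-\lambda/q.
\]
These two bounds give $Y'\geq(\rho-4/q)\lambda$, and hence $Y\geq(\rho-5/q)\lambda$. Both exceptional events are determined by the exploration. By Lemma \ref{lem:switch}, their union has $\PP_B$-probability at most $2(e^{-q^8}+e^{-q^6/2})\leq e^{-q^5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Suppose that a given $B$-free action fails for $i$, $j$, $V$ and $E$. The mean of $Y$ over a uniformly random sample is then less than $(\rho-n/A^2)\lambda\leq(\rho-10/q)\lambda$. By Markov's inequality, $Y<(\rho-5/q)\lambda$ for a proportion at least $5/q$ of the samples. So a proportion at least $4/q$ of the samples are typical and satisfy this inequality. By Lemma \ref{lem:sample} and Fubini's theorem, the $\PP_B$-probability of failure for $i$, $j$, $V$ and $E$ is at most $qe^{-q^5}$. There are at most $m^2q^{21}(2m+1)^{q^4}=\exp(q^{4+o(1)})$ choices for these data, so a union bound finishes the proof.
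\end{proof}

\section{Cyclic covers}\label{sec:cyclic}

Fix $G$ as in Proposition \ref{prop:base}. We reserve a set $E_0=\{e_1,e_2,e_3,e_4\}$ of edges of $G$ for later use, with $e_1,e_2$ labeled $a$ and $e_3,e_4$ labeled $b$. Since $\#B=o(m)$, we can choose them so that no word in $B$ leads from an endpoint of one of them to an endpoint of another.

Let $N=\lfloor n/m\rfloor$. Assign independent uniform \textbf{voltages} $\omega(e)\in\ZZ/N\ZZ$ to the edges of $G$. As usual \cite{GT}, they define a cover $\widetilde G$ with $mN$ vertices $(i,z)$, in which an edge $e$ from $i$ to $j$ lifts to the edges from $(i,z)$ to $(j,z+\omega(e))$.

We say that a class $V$ \textbf{joins} a vertex $x$ of $\widetilde G$ to a vertex $y$ if some $w\in V$ labels a path from $x$ to $y$ whose core uses no edge above $E_0$. This relation is invariant under the deck group $\ZZ/N\ZZ$, so it is described by the sets
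\[
D(i,V,j)=\{z\in\ZZ/N\ZZ;\ V\text{ does not join }(i,0)\text{ to }(j,z)\}.
\]
We call a class \textbf{large} if it has at least $n\log(n)/16$ elements.

\begin{prop}\label{prop:cyclic}
The voltages can be chosen so that the following hold.
\begin{enumerate}
\item For all $i$, $j$ and $V$, we have $\#D(i,V,j)\leq m^3e^{-\#V/n}N$.
\item If $p$ and $p'$ are endpoints, possibly equal, of the same edge above $E_0$ and $h,h'\in H$, then every large class joins $p\cdot h^{-1}$ to $p'\cdot h'^{-1}$.
\end{enumerate}
\end{prop}

This rests on a Poisson-type bound for the probability of missing one point.

\begin{lem}\label{lem:poisson}
Fix $i$, $j$ and $V$, and condition on the voltages of the edges of $P_{ij}$ and $E_0$. Then each $z$ lies in $D(i,V,j)$ with probability at most $9e^{-\#V/(2n)}$. For all but at most $m$ values of $z$, this probability is at most $9e^{-\#V/n}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
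By \eqref{eq:size}, we have $m\leq Ne^{-\#V/(2n)}$. So Lemma \ref{lem:poisson} bounds the expectation of $\#D(i,V,j)$ by $18e^{-\#V/n}N$. By Markov's inequality, (1) fails with probability at most $18m^2q^{21}/m^3=o(1)$.

Up to the deck group, (2) concerns at most $16(\#H)^2$ pairs of vertices. If such a pair lies above $(i,j)$, then the difference of its $\ZZ/N\ZZ$-coordinates is determined by the voltages on $P_{ij}$ and $E_0$. So (2) fails with probability $O((\#H)^2q^{21}n^{-1/32})=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
We may assume that $\#V>n$. Put
\[
M=\lceil(\#V-n)/m\rceil,\qquad\Delta=\lfloor N/q^2\rfloor,
\]
so that $\#V/n-1\leq M/N\leq3\log(n)$.

We first select well spread words. Let $U\subset V$ be a maximal set of at most $M$ words that are $(i,j,E_0)$-good and such that no edge lies on more than $\Delta$ of their bridges. At most $2LM/\Delta\leq q^3$ edges lie on exactly $\Delta$ of these bridges. Let $E$ consist of these edges and $E_0$. If $\#U<M$, then Proposition \ref{prop:base} gives an $(i,j,E)$-good word in $V\setminus U$, which could be added to $U$. So $\#U=M$.

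For $w\in U$, let $f_w$ be the signed indicator vector of the edges of its bridge. It is non-zero, has entries in $\{0,\pm1\}$, vanishes on $P_{ij}$ and $E_0$, and determines $w$. The word $w$ leads from $(i,0)$ to $(j,z)$ if and only if
\begin{equation}\label{eq:linear}
\langle f_w,\omega\rangle=z-o_w,
\end{equation}
where $o_w$ is the contribution of the two paths in $P_{ij}$. It depends only on the endpoints of the bridge, so it takes at most $(2\#H)^2$ values. Call $z$ exceptional if $2z=o_w+o_{w'}$ for some $w,w'\in U$. There are at most $2(2\#H)^4\leq m$ exceptional values.

Now fix $z$. If it is exceptional, delete from $U$ one word from each pair with $f_w=-f_{w'}$, which leaves at least $M/2$ words. Order the edges outside of $P_{ij}$ and $E_0$, and call the last edge in the support of $f_w$ the \textbf{pivot} of $w$. Multiply \eqref{eq:linear} by $\pm1$ to obtain an equation
\[
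\langle\hat f_w,\omega\rangle=c_w
\]
in which the pivot has coefficient $1$. Whether or not $z$ is exceptional, distinct words in $U$ now give distinct pairs $(\hat f_w,c_w)$.

Reveal the voltages in the chosen order. When we reach an edge $e$, each word with pivot $e$ prescribes one value of $\omega(e)$ that would solve its equation. Let $d_e$ be the number of distinct values prescribed. Since $(1-x)e^x\leq1$, the random variable
\[
\mathbf 1_{\{\text{no equation holds}\}}\cdot\exp\Big(\sum_ed_e/N\Big)
\]
has expectation at most $1$. Say that two distinct words \textbf{clash} if they have the same pivot and prescribe the same value. Let $K$ be the number of words that clash with some other word. Then $\sum_ed_e\geq\#U-K$, and so
\begin{equation}\label{eq:miss}
\PP\big(z\in D(i,V,j)\big)\leq e^{1-\#U/N}+\PP(K>N).
\end{equation}

It remains to bound the last term. If $w$ and $w'$ clash, then
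\begin{equation}\label{eq:clash}
\langle\hat f_w-\hat f_{w'},\omega\rangle=c_w-c_{w'},
\end{equation}
and in particular $\hat f_w\neq\hat f_{w'}$. A given non-zero vector is of the form $\hat f_w-\hat f_{w'}$ for at most $3\Delta$ words $w$. Indeed, a fixed edge in its support lies on the bridge of $w$ or on that of $w'$, and each $w'$ leaves at most two choices for $w$. Now fix an integer $\nu\geq1$. A subspace of dimension less than $\nu$ contains at most $5^\nu$ vectors with entries in $\{0,\pm1,\pm2\}$, and $3\cdot5^\nu\Delta\leq N/2$. So if $K>N$, then choosing pairs one at a time produces at least $(N/2)^\nu$ sequences of $\nu$ clashing pairs $(w,w')$ whose vectors $\hat f_w-\hat f_{w'}$ are linearly independent over $\QQ$.

On the other hand, there are at most $(M\Delta)^\nu$ sequences of $\nu$ pairs of words in which each pair shares a pivot. If the difference vectors are independent, then the system \eqref{eq:clash} has a non-zero $\nu\times\nu$ minor, of absolute value at most $2^\nu\nu!$. By the Smith normal form, once the other variables are fixed, it has at most $2^\nu\nu!$ solutions modulo $N$. So it holds with probability at most $2^\nu\nu!\,N^{-\nu}$. Markov's inequality now gives
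\[
\PP(K>N)\leq\nu!\left(\frac{4M\Delta}{N^2}\right)^\nu\leq\nu!\left(\frac{12\log(n)}{q^2}\right)^\nu\leq n^{-2}\leq e^{-\#V/n},
\]
provided that $\nu$ is large enough in terms of $\varepsilon$. Both claims follow from \eqref{eq:miss}, since $e^2+1<9$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Fix voltages as in Proposition \ref{prop:cyclic}. The graph $\widetilde G$ is $r=n-mN<m$ vertices short, and we now add these. For $1\leq t\leq r$ and $1\leq c\leq4$, let $e_{t,c}$ be a uniformly random lift of $e_c$, all choices being independent. With probability $1-O(m^2/N)=1-o(1)$, these edges are distinct. In that case we perform the following surgery for each $t$. Write $e_{t,c}$ as $p_c\to p_c'$. Remove these four edges, and add a vertex $\star_t$ together with the edges
\begin{align*}
&p_1\to\star_t,\qquad\star_t\to p_2',\qquad p_2\to p_1'\qquad\text{labeled }a,\\
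&p_3\to\star_t,\qquad\star_t\to p_4',\qquad p_4\to p_3'\qquad\text{labeled }b.
\end{align*}
The result is an action of $F$ on a set $\Omega$ of exactly $n$ points. We write it as $x\circ w$ and keep $x\cdot w$ for the action on $\widetilde G$.

A \textbf{port} of type $(t,c)$ is a vertex $p\cdot h^{-1}$ of $\widetilde G$, where $p$ is an endpoint of $e_{t,c}$ and $h\in H$. We regard the ports as a family of at most $8r\,\#H\leq m^2$ random vertices, indexed by $t$, $c$, $h$ and the choice of endpoint. Each is uniformly distributed in the fiber above a fixed vertex of $G$, and ports of distinct types are independent. The next lemma says that a point near a surgery behaves like a combination of independent ports.

\begin{lem}\label{lem:ports}
Every $x\in\Omega$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] The point $x$ is a vertex of $\widetilde G$, and $x\circ h=x\cdot h$ for all $h\in H$.
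\item[(b)] There are ports $x_1,\ldots,x_d$ of distinct types, with $d\leq4$, and disjoint sets $C_1,\ldots,C_d\in\calC$ that cover all but at most one element of $H$, such that $x\circ h=x_k\cdot h$ for all $k$ and all $h\in C_k$.
\end{itemize}
\end{lem}

\begin{proof}
We start with an observation. Suppose that the new path from $x$ labeled $h_1\in H$ ends by following a new edge to an endpoint $p$ of $e_{t,c}$. We claim that
\begin{equation}\label{eq:port}
x\circ h=(p\cdot h_1^{-1})\cdot h\qquad\text{for all }h\in H_{h_1}.
\end{equation}
Write $h=h_1h_2$. It suffices to show that the path in $\widetilde G$ from $p$ labeled $h_2$ uses no edge above $E_0$. Since $h_2\in B$, its projection to $G$ visits no vertex twice and does not meet the three other edges of $E_0$. So it could only use $e_c$, and only in its first step. But the letter that leads from $p$ along $e_{t,c}$ is the inverse of the last letter of $h_1$, and $h$ is reduced. This proves the claim.

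If $x=\star_t$, then the four letters lead to endpoints of the four different edges $e_{t,c}$. Applying \eqref{eq:port} to those letters that are heavy gives (b), with the empty word as the exception.

Now let $x$ be a vertex of $\widetilde G$ above $i$. The paths in $\widetilde G$ from $x$ labeled by heavy words form a lift of $T_i$. By the choice of $E_0$, this lift contains at most one removed edge. If it contains none, then (a) holds. Otherwise, let $h_0\alpha\in H$ be the word whose last letter $\alpha$ crosses the removed edge $e_{t,c}$. Then $x$ is a port of type $(t,c)$, and $x\circ h=x\cdot h$ for $h\in H\setminus H_{h_0\alpha}$. There are two possibilities for $x\circ h_0\alpha$. If it is an endpoint of some $e_{t,c'}$ with $c'\neq c$, we apply \eqref{eq:port} to $h_0\alpha$. If it is $\star_t$, then the three ways to extend $h_0\alpha$ by a letter lead to endpoints of the three edges $e_{t,c'}$ with $c'\neq c$. We apply \eqref{eq:port} to those extensions that are heavy, and $h_0\alpha$ is the exception.
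\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:words}]
We claim that with probability $1-o(1)$, the edges $e_{t,c}$ have the following two properties.
\begin{itemize}
\item[(i)] Every large class joins every port to every port.
\item[(ii)] Let $x_1,\ldots,x_d$ be ports of distinct types, with $d\leq4$, and let $V_1,\ldots,V_d$ be classes with $\sum_k\#V_k\geq(1+\varepsilon/2)n\log(n)-n$. Then for every vertex $y$ of $\widetilde G$, some $V_k$ joins $x_k$ to $y$, and some $V_k$ joins $y$ to $x_k$.
\end{itemize}
For ports of the same type, (i) is Proposition \ref{prop:cyclic}(2). For a given large class and two ports of distinct types, it fails with probability at most $m^3n^{-1/16}$, by Proposition \ref{prop:cyclic}(1). So (i) fails with probability at most $m^8n^{-1/16}$. For given data in (ii), the independence of the ports bounds the probability of failure by
\[
2\prod_{k=1}^dm^3e^{-\#V_k/n}=O\big(m^{12}n^{-1-\varepsilon/2}\big).
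\]
There are $O(m^8q^{84}n)$ choices of data, so (ii) fails with probability $O(m^{21}n^{-\varepsilon/2})$. Since $m\leq2n^{\varepsilon/500}$, the claim follows. We fix distinct edges $e_{t,c}$ that satisfy (i) and (ii).

Let $x,y\in\Omega$ and $W\in\calW$. We need $w\in W$ with $x\circ w=y$. It suffices to find vertices $x',y'$ of $\widetilde G$ and sets $C,C'\in\calC$ such that $W(C,C')$ joins $x'$ to $y'$ and
\[
x\circ h=x'\cdot h\quad\text{for all }h\in C,\qquad y\circ h'=y'\cdot h'\quad\text{for all }h'\in C'.
\]
Indeed, let $w=hw^\circ h'^{-1}$ be a word that realizes the joining. Its core leads from $x'\cdot h$ to $y'\cdot h'$ and is not affected by the surgery. So $x\circ hw^\circ=y\circ h'$, that is, $x\circ w=y$.

We apply Lemma \ref{lem:ports} to $x$ and to $y$. If both satisfy (a), take $x'=x$, $y'=y$ and $C=C'=H$. This works because $\#D(i,W,j)\leq m^3n^{-1-\varepsilon/2}N<1$ for all $i$ and $j$. If $x$ satisfies (b) and $y$ satisfies (a), then by \eqref{eq:head} the classes $W(C_k,H)$ contain all but at most $n$ elements of $W$, so (ii) applies. The opposite case is symmetric. If both satisfy (b), then the at most $16$ resulting classes $W(C_k,C_l')$ contain all but at most $n$ elements of $W$. One of them is therefore large, and (i) applies.
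\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:covers} and \ref{thm:main}]
Write $S=\Gamma\backslash\HH^2$. Fix $\varepsilon\in(0,1)$ and a finite set $Z\subset\HH^2$ such that $\Gamma Z$ is $\varepsilon$-dense. Let $R$ and $\varphi$ be as in Lemma \ref{lem:lattice}. For large $n$, let $\Gamma$ act through $\varphi$ on the set $\Omega$ given by Proposition \ref{prop:words}. This action is transitive, so
\[
X_n=(\HH^2\times\Omega)\big/\big((\gamma\xi,x)\sim(\xi,x\cdot\gamma)\big)
\]
is a connected cover of $S$ of degree $n$.

Given $\xi,\eta\in Z$ and $x,y\in\Omega$, there is $\gamma\in\Gamma_R(\xi,\eta)$ with $x\cdot\gamma=y$. So the points $[\xi,x]$ and $[\eta,y]=[\gamma\eta,x]$ are at distance at most $R$. Points of this form are $\varepsilon$-dense in $X_n$, and hence $\diam(X_n)\leq R+2\varepsilon$. The genus $g$ of $X_n$ satisfies $4\pi(g-1)=n\area(S)$ and $n\leq g$. Therefore $e^R=4(1+2\varepsilon)(g-1)\log(n)$, and
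\[
\diam(X_n)\leq\log(g)+\log\log(g)+\log(4)+4\varepsilon
\]
for all large $n$. Since $\varepsilon$ is arbitrary, this proves Theorem \ref{thm:covers}. Taking $S$ of genus $2$ gives Theorem \ref{thm:main}.
\end{proof}

\end{document}
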